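\documentclass{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Mh}{M_{\rm har}}
\newcommand{\Greg}{\Gamma_{\rm reg}}
\newcommand{\delbar}{\overline{\partial}}

\begin{document}

\title[Preferred sections in higher rank]{The weight two phenomenon in higher rank: preferred sections on open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

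\subjclass{Primary 14D21, 32J25; Secondary 14C30, 53C07}

\keywords{Connection, Harmonic bundle, Nahm's equations, Parabolic structure, Quasiprojective variety, Twistor space}

\begin{abstract}
Simpson identified the tame harmonic line bundles on an open variety with the $\sigma$-invariant sections of a logarithmic twistor space. We determine the sections which correspond to tame harmonic bundles in any rank and dimension, with no genericity hypothesis. On an affine curve other than $\aaa^1$, they form the closure of one connected component of the space of sections having regular local monodromy and residual eigenvalues in the Tate twistor structure. In higher dimension they are detected on a general curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $U=X-D$ be the complement of a simple normal crossings divisor in a smooth connected projective variety. A tame harmonic bundle on $U$ has a parabolic structure, whereas the Deligne-Hitchin twistor space is built from logarithmic $\lambda$-connections alone. Simpson showed that in rank one nothing is lost. Tame harmonic line bundles correspond bijectively to $\sigma$-invariant sections modulo meromorphic gauge transformations \cite[Theorem 6.4]{weight2}. The parabolic weight is read off from the residue, which is a $\sigma$-invariant section of the weight two bundle $T(1,\log)\cong\Oo_{\pp^1}(2)$ \cite[Theorem 6.7]{weight2}. Our purpose is to extend this correspondence to arbitrary rank.

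Call a section {\em preferred} if it comes from a tame harmonic bundle. In rank at least two, not every $\sigma$-invariant section is preferred, and the problem is to say which ones are. A necessary condition is that the section be {\em split}: each residual eigenvalue should be a $\sigma$-invariant section of $T(1,\log)$. Now let $U$ be a curve with at least two punctures. Consider the split sections whose local monodromies are regular for general $\lambda$, that is, have one Jordan block for each eigenvalue. The regular direct sums of rank one sections lie in a single connected component of this space. We prove that {\em the space of all framed tame harmonic bundles is homeomorphic to the closure of this component} (Theorem \ref{curves}). For arbitrary $U$, a section is preferred exactly when its restriction to a general curve lies in that closure, and it then determines the harmonic bundle and all of its parabolic filtrations (Theorem \ref{general}).

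One might hope to avoid taking a closure, and to find that the preferred sections are a union of components of the space of split sections. This is false in every rank $\geq 2$. In rank $\geq 3$ it remains false if we require in advance that the section come from a harmonic metric near the punctures (Proposition \ref{examples}).

The theorems are stated in \S\ref{sec-preferred}. In \S\ref{sec-p1} we treat $\pp^1-\{0,\infty\}$, which supplies both the counterexamples and the local model. Curves are treated in \S\ref{sec-curves}, and the general case in \S\ref{sec-general}.

The closest earlier results are those of Simpson for open curves, in rank two \cite{tgps} and then in any rank \cite{tsls}. He constructs a twistor space using quasi-parabolic flags. For a harmonic bundle with irreducible spectral curve and distinct KMS spectrum elements, he obtains a preferred section and a mixed twistor structure along it. Those theorems do not describe the set of preferred sections. Our regular locus contains these generic bundles, and also allows reducible bundles and maximally unipotent monodromy. Bakker, Brunebarbe and Tsimerman \cite{BBT} study the twistor space in any dimension near quasi-unipotent local monodromy. For compact curves, invariant sections which are not preferred were found in \cite{BHR} \cite{HH}, and the preferred ones are known to be open and closed, see \cite[Theorem 3]{HHT}. In \cite{HHT} \cite{HHM}, certain invariant sections of rank two with small weights are shown to be preferred. Continuity of harmonic metrics in more restricted families is proved in \cite[\S 4]{KH2} \cite{KimWilkin} \cite{BBT}. We rely throughout on the analytic theory of Simpson and Mochizuki, recalled in \S\ref{sub-harmonic}.

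\section{Preliminary definitions}

Write $D=D_1+\cdots+D_k$, let $\gamma_i$ be a loop around $D_i$, and fix a basepoint $x\in U$ and a rank $r$. The antipodal involution is $\sigma\lambda=-1/\overline\lambda$.

\subsection{The Tate twistor structure}
Put $\Kk=\rr\times\cc$, with its subgroup $\zz=\zz\cdot(1,0)$. For $u=(a,\alpha)\in\Kk$ set
$$
\psi_u(\lambda)=\alpha-a\lambda-\overline\alpha\lambda^2,\quad
\varpi_\lambda(u)=a+2{\rm Re}(\lambda\overline\alpha),\quad
\xi_u(\lambda)=e^{-2\pi i\psi_u(\lambda)/\lambda}.
$$
The $\psi_u$ are the $\sigma$-invariant sections of $T(1,\log)$, and $u\mapsto(\varpi_p(u),\psi_u(p))$ is bijective for each $p\in\cc$ \cite[\S 5]{weight2}. The function $\psi_u/\lambda$ has conjugate values at $\lambda$ and $\sigma\lambda$. The homomorphism $u\mapsto\xi_u$ has kernel $\zz$. For $|\lambda|=1$ put $w_\lambda(u)=2{\rm Re}(\alpha/\lambda)$. Then
\begin{equation}\label{betti}
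u\mapsto (w_\lambda(u),\xi_u(\lambda))\quad\mbox{is an isomorphism}\quad \Kk/\zz\cong\rr\times\cc^*.
\end{equation}

\subsection{Hermitian twistors}
A {\em hermitian twistor} $(W,S)$ is a holomorphic bundle $W$ on $\cc$ with perfect pairings $S:W_\lambda\times W_{\sigma\lambda}\to\cc$ for $\lambda\in\cc^*$. We require that $S$ be linear in the first variable, that $S(v,w)=\overline{S(w,v)}$, and that $S(v(\lambda),w(\sigma\lambda))$ be holomorphic when $v,w$ are.

Extend $W$ to $\pp^1$ by declaring the $S$-dual of a frame near $0$ to be a frame near $\infty$. The extension is dual to $\sigma^*\overline W$, so it has degree zero. The twistor is {\em pure} if the extension is trivial; this is automatic in rank one. In that case $S$ is a nondegenerate hermitian form on $H^0(\pp^1,W)$, and the twistor is {\em positive} if this form is positive definite. Equivalently, $W$ has a frame $g$ over $\cc$ which is {\em orthonormal}: $S(g_i(\lambda),g_j(\sigma\lambda))=\delta_{ij}$.

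A sequence of twistors converges if, on a fixed covering, it is described by locally uniformly convergent transition and pairing matrices. The trivial bundle on $\pp^1$ is rigid. Hence purity and positivity are open conditions, and orthonormal frames can be chosen to vary continuously, or smoothly in a smooth family.

\subsection{Invariant sections}
An {\em invariant section} $s$ is a holomorphic bundle $E$ of rank $r$ on $\cc\times U$, with an integrable $\lambda$-connection $\nabla$ in the $U$ direction and a frame along $\cc\times\{x\}$, subject to two conditions.
\begin{enumerate}
\item Each $p\in\cc$ has a neighborhood $B$ such that $(E,\nabla)$ extends to a bundle with logarithmic $\lambda$-connection on $B\times X$. Such an extension is called a {\em lattice} near $p$.
\item The monodromy $\rho_\lambda:\pi_1(U,x)\to GL_r(\cc)$ of $\lambda^{-1}\nabla$ satisfies $\rho_{\sigma\lambda}=(\rho_\lambda^*)^{-1}$.
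\end{enumerate}
Let $\Gamma(U)$ be the set of isomorphism classes. Its elements are the $\sigma$-invariant sections of the Deligne-Hitchin space, written in the chart $\lambda\neq\infty$: condition (2) says that $s$ glues to its image under $\sigma$. The lattices are not part of the data, which amounts to dividing by meromorphic gauge transformations. We use a frame at $x$ as in \cite{tgps} \cite{tsls}. No parabolic data are given.

By (2), the standard hermitian form at $x$ extends to a flat pairing $S$ between the fibers of $E$ over $\lambda$ and $\sigma\lambda$. Thus $E(y):=E|_{\cc\times\{y\}}$ is a hermitian twistor for each $y\in U$, and $E(x)$ is positive.

Say that $s$ is {\em split} if for each $i$ the eigenvalues of $\rho_\lambda(\gamma_i)$ are $\xi_{u_1}(\lambda),\ldots,\xi_{u_r}(\lambda)$, for some $u_j\in\Kk/\zz$ independent of $\lambda$. These $u_j$ are unique up to order and form the {\em spectrum} of $s$ along $D_i$. A split section is {\em regular} if each $\rho_\lambda(\gamma_i)$ has one Jordan block per eigenvalue for some $\lambda$, hence for all $\lambda$ outside a discrete subset of $\cc^*$. Denote the sets of regular and of split sections by
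$$
\Greg(U)\subset\Gamma_2(U)\subset\Gamma(U).
$$

\subsection{Harmonic bundles}\label{sub-harmonic}
Let $\Mh(U)$ be the set of isomorphism classes of tame harmonic bundles $\Ee=(\partial,\delbar,\theta,\theta^\dagger,h)$ of rank $r$ with a unitary frame at $x$. Let $\Ee^\lambda$ be the bundle with holomorphic structure $\delbar+\lambda\theta^\dagger$ and $\lambda$-connection $\lambda\partial+\theta$. We use the following results.

\smallskip
(H1) \cite[Chapters 7, 8]{Mochizuki} For $b\in\rr^k$, the holomorphic sections of $\Ee^\lambda$ of norm $O(\prod|z_i|^{-b_i-\epsilon})$ for all $\epsilon>0$ form a bundle $\Ee^\lambda_b$ on $X$ with logarithmic $\lambda$-connection. Along $D_i$ there are $r$ elements of $\Kk/\zz$, the KMS spectrum, such that the parabolic weights and residual eigenvalues of $\Ee^\lambda_b$ are the pairs $(\varpi_\lambda(u),\psi_u(\lambda))$, for their lifts $u$ with $b_i-1<\varpi_\lambda(u)\leq b_i$. If no $b_i$ is a weight at $p$, the $\Ee^\lambda_b$ form a lattice near $p$.

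(H2) \cite[Chapter 12]{Mochizuki} The Jordan type of the residue on the graded piece belonging to $u$ is independent of $\lambda\in\cc$.

(H3) \cite{hbnc}, \cite[Theorem 1.1, \S 6]{KH2} Let $|\lambda|=1$. The growth of flat sections makes $\rho_\lambda$ a filtered local system. The weights and monodromy eigenvalues of its graded pieces correspond to the KMS spectrum by \eqref{betti}. A filtered local system arises in this way if and only if it is a direct sum of stable ones whose degree and second characteristic number vanish. Two harmonic metrics giving the same filtrations are related by $h'=h(\kappa\,\cdot,\cdot)$ with $\kappa$ flat. On a curve the degree is, up to sign, the sum of the weights, and there is no second number.

(H4) \cite[\S 2]{hbnc}, \cite[\S 2]{hbls} If $\theta=f\,dz$ on the unit disc and the eigenvalues of $f$ are bounded by $R$, then $|f|\leq C(1+R)$ for $|z|\leq 1/2$, with $C=C(r)$. Consequently, on a Riemann surface, harmonic bundles whose Higgs fields have locally uniformly bounded eigenvalues have a subsequence converging smoothly on compact sets, up to unitary gauge.

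\smallskip
The linear dependence on $R$ in (H4) comes from the usual proof: where $|f|^2\geq 2rR^2$ one has $\Delta\log|f|^2\geq c|f|^2$, and Ahlfors' lemma gives $|f|^2\leq\max(2rR^2,8/c)(1-|z|^2)^{-2}$.

By (H1) the family $\Ee^\lambda$ is a split invariant section, whose spectrum is the KMS spectrum. This defines the preferred section map
$$
\Pp:\Mh(U)\to\Gamma_2(U).
$$

\subsection{Generic points of the circle}
A point $\lambda$ with $|\lambda|=1$ is {\em generic} for $\Ee$ if $u\mapsto\xi_u(\lambda)$ is injective on the subgroup of $\Kk/\zz$ generated by the spectrum. This excludes only countably many points.

\begin{lemma}\label{generic}
Let $\lambda$ be generic for $\Ee$.
\begin{enumerate}
\item The filtrations of $\rho_\lambda$ are obtained by giving the generalized eigenspace of $\xi_u(\lambda)$ the weight $w_\lambda(u)$. The framed bundle $\Ee$ is determined by the family $\rho=(\rho_\mu)_{\mu\in\cc^*}$.
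\item If $U$ is a curve, every sub-local system of $\rho_\lambda$ has degree zero, and $\rho_\lambda$ is semisimple. The spectrum and the character of $\rho_\lambda$ determine $\Ee$ up to a change of frame.
\end{enumerate}
\end{lemma}
\begin{proof}
Only one weight occurs with each eigenvalue, which gives the filtrations. The family $\rho$ determines the spectrum. By (H3), two harmonic metrics with the same filtrations which agree at $x$ are equal. This proves (1).

For a sub-local system on a curve, the product of all local eigenvalues is $1$. The corresponding $u$ therefore add up to zero, and so do the weights. Thus the stable summands are irreducible, and the rest follows from (1) and (H3).
\end{proof}

\section{Preferred sections}\label{sec-preferred}

\subsection{Purity}
The next lemma is a form of Simpson's equivalence between harmonic bundles and polarized variations of pure twistor structure \cite[\S 3]{twistor}.

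\begin{lemma}\label{purity}
The map $\Pp$ is injective. An invariant section is preferred if and only if $E(y)$ is pure for every $y\in U$.
\end{lemma}
\begin{proof}
For a preferred section, $H^0(\pp^1,E(y))$ with the form $S$ is the fiber of $\Ee$ with its metric. This gives purity and injectivity.

Conversely, if all $E(y)$ are pure, they are positive because $U$ is connected and $E(x)$ is positive. In orthonormal frames depending smoothly on $y$, the flat connection $\delbar_E+\lambda^{-1}\nabla$ has a matrix $\sum_{l\geq-1}\eta_l\lambda^l$ with $\eta_{-1}$ of type $(1,0)$. Flatness of $S$ says that $\eta_l^*=(-1)^{l+1}\eta_{-l}$. So the matrix is $\lambda^{-1}\theta+\eta_0+\lambda\theta^\dagger$ with $\eta_0$ skew-hermitian, and we have a harmonic bundle. It is tame because there is a lattice near $0$.
\end{proof}

In rank one every section is therefore preferred, in agreement with \cite{weight2}.

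\subsection{Residues and parabolic structures}
Let $s$ be split. Call $b\in\rr^k$ {\em admissible} at $p\in\cc$ if $b_i\notin\varpi_p(u)+\zz$ for all $i$ and all $u$ in the spectrum along $D_i$.

\begin{lemma}\label{lattice}
For admissible $b$ there is at most one lattice $E_b$ near $p$ whose residual eigenvalues along each $D_i$ are the $\psi_u$, where $u$ runs over the lifts of the spectrum with $b_i-1<\varpi_p(u)<b_i$. If $s=\Pp(\Ee)$, it exists and its fibers are the $\Ee_b^\lambda$.

If $U$ is a curve, $E_b$ exists for every split $s$. For admissible $c$ with $b_i-1<c_i\leq b_i$ we have $E_c\subset E_b$, and the image of $E_c$ in $E_b|_{D_i}$ is a residue-invariant subbundle carrying the eigenvalues with $\varpi_p(u)<c_i$.
\end{lemma}
\begin{proof}
For $\lambda$ outside a countable set, distinct elements of the spectrum have distinct $\xi_u(\lambda)$. Two such lattices then agree over $\lambda$, by Deligne's uniqueness theorem for logarithmic extensions \cite[II.5.4]{Deligne}. So the polar coefficients along $D$ of the comparison map and of its inverse vanish identically. The statement for $\Pp(\Ee)$ is (H1).

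On a curve, start with any lattice $E'$ over a disc, with residue $R$ at a puncture. The matrix $e^{-2\pi iR/\lambda}$ has the same eigenvalues as the monodromy. For each $\lambda\neq0$, the eigenvalues of $R$ are thus the $\psi_{u_j}(\lambda)$ for some lifts $u_j$. One choice of lifts works for uncountably many $\lambda$, hence for all.

For a set $I$ of these lifts, the kernel sheaf $N$ of $\prod_{u\in I}(R-\psi_u)^r$ is saturated. It is therefore an invariant subbundle over the disc. The kernel of $E'\to E'|_{D_i}/N$ is again a lattice, in which each $u\notin I$ is replaced by $u-1$. Twisting by $D_i$ replaces every $u$ by $u+1$. Finitely many such operations produce $E_b$, and one more at each puncture produces $E_c$ from $E_b$.
\end{proof}

Thus a preferred section determines the whole parabolic filtration, not only its weights.

\subsection{The topology}
Let $U$ be a curve. Parallel transport from $x$ gives a multivalued flat frame of $E$ on $\cc^*\times U$. Given a sequence $s_n$, say that local sections $v_n$ of $E_n$ converge if their coefficients in these frames converge locally uniformly, away from $\lambda=0$ and from $D$.

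Write $s_n\to s$ in $\Gamma_2(U)$ if $\rho_n\to\rho$ locally uniformly on $\cc^*$ and all the lattices converge. The second condition means that for each $(p,y)\in\cc\times X$ and each $b$ admissible for $s$ at $p$, there are frames of $E_{n,b}$, for large $n$ on a fixed neighborhood of $(p,y)$, converging to a frame of $E_b$. These lattices are defined because the first condition implies convergence of the spectra. Indeed, a bound for $\xi_u$ on the unit circle bounds $u$, and the eigenvalues of $\rho$ identify any limit.

We shall often use that a holomorphic matrix which converges away from $\lambda=0$ and $D$ converges everywhere, by Cauchy's formula. Applied to changes of frame and their inverses, this shows that limits are unique. It also shows that the connection matrices converge.

A subset of $\Gamma_2(U)$ is closed if it contains the limits of its sequences. The subset $\Greg(U)$ is open. We topologize $\Mh(U)$ in the same way, using smooth convergence on compact subsets up to framed unitary gauge.

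\subsection{The correspondence}

\begin{theorem}\label{curves}
Let $U$ be a smooth affine curve other than $\aaa^1$, and let $r\geq1$. The regular preferred sections form one connected component $\Gamma^o(U)$ of $\Greg(U)$, and $\Pp$ is a homeomorphism
$$
\Pp:\Mh(U)\stackrel{\cong}{\longrightarrow}\overline{\Gamma^o(U)}\subset\Gamma_2(U).
$$
If $U$ has at least two punctures, $\Gamma^o(U)$ is the component containing the regular direct sums of rank one sections.
\end{theorem}

For general $X$, fix a projective embedding. A {\em test curve} is $V=C-\Sigma$, where $C$ is a smooth one-dimensional linear section of $X$ through $x$, transverse to $D$, and $\Sigma\subset C-\{x\}$ is a finite set with at least two points which contains $C\cap D$. If $X$ is a curve, then $C=X$.

\begin{theorem}\label{general}
Let $(X,D)$ and $r$ be arbitrary. Then $\Pp$ is a bijection from $\Mh(U)$ to the set of invariant sections $s$ such that $s|_V\in\overline{\Gamma^o(V)}$ for a general test curve $V$. More precisely, a preferred section satisfies this condition for every $V$. For any other section, the test curves satisfying it all lie in one proper closed analytic subset of $U$. The parabolic structure of the harmonic bundle at any $p\in\cc$ is given by the lattices $E_b$ of Lemma \ref{lattice}.
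\end{theorem}

The proofs are completed in \S\ref{sub-proofcurves} and \S\ref{sub-proofgeneral}.

\section{The case of $\pp^1-\{0,\infty\}$}\label{sec-p1}

\subsection{The harmonic bundles}
For $u=(a,\alpha)$ let $\Ll(u)$ be the harmonic line bundle on $\Gm$ with $\theta=\alpha\,dz/z$ and a holomorphic frame $v$ of norm $|z|^{-a}$. The section $|z|^{-2\lambda\overline\alpha}v$ of $\Ll(u)^\lambda$ is holomorphic, of norm $|z|^{-\varpi_\lambda(u)}$, with residue $\psi_u(\lambda)$. Since $\pi_1(\Gm)=\zz$, Lemma \ref{generic}(2) gives the following.

\begin{lemma}\label{cylinder}
A tame harmonic bundle on $\Gm$ with spectrum $u_1,\ldots,u_r$ at $0$ is isometric to $\bigoplus\Ll(u_j)$.
\end{lemma}

\subsection{Sections which are not preferred}
The examples come from $\Gm$, but they make sense on other curves too.

\begin{proposition}\label{examples}
Let $U$ be a curve with at least two punctures, and let $r\geq2$. Then $\Gamma_2(U)\neq\Gamma(U)$, and there are regular sections which are not preferred. The trivial section is a limit in $\Gamma_2(U)$ of sections which are not preferred. For $r\geq3$ these can be chosen with $E(y)$ positive outside a compact set.
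\end{proposition}
\begin{proof}
Choose a logarithmic form $\omega$ with imaginary periods and nonzero real residues at all punctures, such as $dz/z$ on $\Gm$. The function $\tau(y)=2{\rm Re}\int_x^y\omega$ takes all real values. For $c\geq0$ and $\epsilon>0$ put
$$
\phi(\lambda)=\begin{pmatrix}c&\epsilon/\lambda\\-\epsilon\lambda&-c\end{pmatrix},
\qquad \nabla=\lambda d+\lambda\phi\,\omega\quad\mbox{on }\Oo^2.
$$
Since $\phi(\sigma\lambda)=\phi(\lambda)^*$, this is an invariant section $s_{c,\epsilon}$. The eigenvalues of $\phi$ are $\pm\mu$ with $\mu^2=c^2-\epsilon^2$. The pairing on $E(y)$ has matrix
$$
e^{\tau\phi}=\begin{pmatrix}m_{11}&m_{12}/\lambda\\ m_{21}\lambda&m_{22}\end{pmatrix},
\qquad m_{22}=\cosh\tau\mu-c\,\frac{\sinh\tau\mu}{\mu},
$$
with real $m_{ij}$ independent of $\lambda$. If $c\geq\epsilon$, then $m_{22}$ vanishes for one value of $\tau$. There the section $(0,1)$ vanishes at $\infty$, so $E(y)$ is not pure. Elsewhere, $(1,-m_{21}\lambda/m_{22})$ and $(0,1)$ are orthogonal with squares $1/m_{22}$ and $m_{22}$, so $E(y)$ is pure and definite.

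Thus $s_{c,\epsilon}$ is not split for $c<\epsilon$, and is regular but not preferred for $c\geq\epsilon$. The section $s_{\epsilon,\epsilon}$ has spectrum zero, and its lattices $E_b$ are twists of $\Oo^2$. It therefore tends to the trivial section as $\epsilon\to0$. So does its symmetric square, which is positive except on the compact set $\tau=1/\epsilon$, where it is not pure. In higher rank, add trivial summands, or general unitary characters when regularity is wanted.
\end{proof}

\subsection{Regular residues}
In these examples the impure locus escapes into a puncture as $\epsilon\to0$. We now show that this cannot happen when the limiting residue is regular.

Let $(W,S)$ be a hermitian twistor with an endomorphism $A$ over $\cc$ such that $\phi=A/\lambda$ is self-adjoint for $S$. For $\tau\in\rr$ put
$$
S^\tau(v,w)=S(e^{\tau\phi}v,w).
$$
This is the pairing of the $\lambda$-connection $\lambda d+A\,dz/z$ at a point with $\log|z|^2=\tau$.

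\begin{proposition}\label{nahm}
Suppose $(W_n,S_n,A_n)\to(W,S,A)$, of rank $m$. Assume that $A$ is nilpotent with a single Jordan block at every $\lambda\in\cc$, and that the eigenvalues of $A_n$ are $\psi_{u_{n,1}},\ldots,\psi_{u_{n,m}}$ with $u_{n,j}\to0$. Let $\tau_n\to+\infty$, or let $\tau_n\to-\infty$. Then, for one choice of sign, $(W_n,\pm S_n^{\tau_n})$ is positive for large $n$. It has an orthonormal frame whose matrix and inverse matrix are bounded by $e^{o(|\tau_n|)}$, locally uniformly on $\cc$.
\end{proposition}

The flow in $\tau$ is Nahm's equation on a half-line, as in \cite{Kronheimer} \cite{Bielawski}. The chain of quotients used below is suggested by the quiver description of nilpotent orbits \cite{KobakSwann}.

\begin{proof}
Changing the sign of the $A_n$ if necessary, assume $\tau_n\to+\infty$. For large $n$, the endomorphism $A_n$ is regular on $|\lambda|\leq1$ by convergence, and then everywhere by self-adjointness. Hence, for $0\leq l\leq m$, the kernel of $Q_l=\prod_{j>l}(A_n-\psi_{u_{n,j}})$ is a subbundle of rank $m-l$. The quotient
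$$
V_l=W_n/\ker Q_l,\qquad S_l(v,w)=S_n(\lambda^{l-m}Q_lv,w),
$$
is a hermitian twistor of rank $l$ on which $A_n$ acts. These quotients converge to the corresponding quotients of $W$.

{\em Step 1: the nilpotent limit.} We show that the quotients $(V_l,S_l^\tau)$ of $W$ are positive for large $\tau$. Choose the sign of $S$ so that the rank one twistor $V_1$ is positive. Lift its orthonormal frame to a section $e$ of $W$ over $\cc$, so that $S(\phi^{m-1}e,e)=1$. In the frame $f_i=\tau^{i-(l-1)/2}A^ie$ of $V_l$, where $0\leq i<l$, we have
$$
\lim_{\tau\to\infty}S_l^\tau(f_i,f_j)=(-1)^j\lambda^{i-j}H_{ij},\qquad H_{ij}=\frac1{(l-1-i-j)!},
$$
with $H_{ij}=0$ for $i+j\geq l$. Reversing the columns and using Vandermonde's determinant, the leading minor of $H$ of order $d$ is
$$
(-1)^{d(d-1)/2}\prod_{j=0}^{d-1}\frac{j!}{(l-d+j)!}.
$$
So there is a real lower unitriangular matrix $c$ such that $cHc^t$ is diagonal with signs $+,-,+,\ldots$. In the frame $\sum_{j\leq i}c_{ij}\lambda^{i-j}f_j$, the limit pairing is constant, diagonal and positive. Positivity is open, so the assertion follows.

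Fix $\tau_0>0$ at which all these twistors are positive. For large $n$, the quotients of $W_n$ are then positive at $\tau_0$, with convergent orthonormal frames.

{\em Step 2: the flow.} Put $\delta_n=\max_j|u_{n,j}|$. Suppose, by induction, that the quotient $V_{l-1}$ of $W_n$ is positive for all $\tau\geq\tau_0$. Let $[\tau_0,\tau_1)$ be the maximal interval on which $V_l$ is positive, with orthonormal frames $g(\tau)$. By self-adjointness, the matrix of $\phi$ in this frame is
$$
\phi=F/\lambda+G-\lambda F^*,\qquad G=G^*.
$$
The matrix $M=g^{-1}\dot g$ is entire in $\lambda$, and differentiating orthonormality gives $\phi(\lambda)+M(\lambda)+M(\sigma\lambda)^*=0$. After a unitary change of frame depending on $\tau$, we get
$$
M=-\tfrac12G+\lambda F^*.
$$
Use primes for the corresponding matrices of $V_{l-1}$, and write $u_{n,l}=(a,\alpha)$.

Let $q$ be the matrix of the projection $V_l\to V_{l-1}$. Let $q^\vee$ be that of the map $V_{l-1}\to V_l$ induced by $A_n-\psi_{u_{n,l}}$. The definition of the pairings gives $q^\vee(\lambda)=\lambda\,q(\sigma\lambda)^*$. Both matrices are entire, so
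$$
q=q_0+\lambda q_1,\qquad q^\vee=\lambda q_0^*-q_1^*.
$$
Both $q^\vee q$ and $qq^\vee$ represent $A_n-\psi_{u_{n,l}}$. Hence
\begin{align*}
F-\alpha&=-q_1^*q_0,& G+a&=q_0^*q_0-q_1^*q_1,\\
F'-\alpha&=-q_0q_1^*,& G'+a&=q_0q_0^*-q_1q_1^*.
\end{align*}
From $\dot q=qM-M'q$ we obtain $2\dot q_0=q_0q_1^*q_1-q_1q_1^*q_0$. In Hilbert-Schmidt norms this gives
\begin{equation}\label{monotone}
\frac{d}{d\tau}|q_0|^2=|F'-\alpha|^2-|F-\alpha|^2.
\end{equation}
Integrate \eqref{monotone}, noting that $|q_0(\tau_0)|$ is bounded in $n$. By induction from $V_0=0$,
$$
\|F\|_{L^2[\tau_0,\tau]}\leq C(1+\delta_n\sqrt\tau),
$$
with $C$ independent of $n$ and $\tau$. The same bound holds for $G$, because the constant term of ${\rm tr}\,\phi^2$ gives $|G|^2-2|F|^2=O(\delta_n^2)$. Therefore
$$
\int_{\tau_0}^\tau|M|\leq C(1+|\lambda|)(\sqrt\tau+\delta_n\tau).
$$
If $\tau_1$ were finite, $g(\tau)$ would converge to an orthonormal frame at $\tau_1$, contrary to maximality. This completes the induction. For $l=m$, Gronwall's inequality gives the bound on $g(\tau_n)^{\pm1}$.
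\end{proof}

\section{The case of curves}\label{sec-curves}

In this section $U$ is an affine curve. Near a puncture we use a coordinate $z$, put $t=-\log|z|$, and measure forms in the cylindrical metric $|dz/z|^2$.

\subsection{Continuity}

\begin{proposition}\label{continuity}
The map $\Pp$ is a homeomorphism from $\Mh(U)$ to a closed subset of $\Gamma_2(U)$.
\end{proposition}
\begin{proof}
Suppose $\Ee_n\to\Ee_\infty$. The monodromies converge, and we must construct convergent frames of the lattices. It is enough to work at a puncture, since a point of $U$ can be regarded as a puncture with spectrum zero. Fix $p$ and an admissible $b$. Let $u_j$ be the lifts of the spectrum of $\Ee_\infty$ with $b-1<\varpi_p(u_j)<b$, and put $\Mm=\bigoplus\Ll(u_j)$. Call a smooth isometry $\Mm\to\Ee_n$ over some region {\em $\eta$-good} if it identifies the unitary connections and Higgs fields up to a pointwise error at most $\eta$. The constants $C$ below depend only on $\Mm$, $p$ and $b$.

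{\em Step 1: a uniform gauge.} Given $\eta>0$, there is an $\eta$-good isometry on $Z_m=\{m\leq t\leq m+2\}$ whenever $m$ and $n\leq\infty$ are both large. Otherwise, take counterexamples with $m,n\to\infty$ and pull them back by $z\mapsto e^{-m}z$. The characteristic polynomials of their Higgs fields tend to one which is constant with respect to $dz/z$. By (H4), a subsequence converges to a tame harmonic bundle on $\Gm$. Its monodromy eigenvalues are the $\xi_{u_j}$, so it is $\Mm$ by Lemma \ref{cylinder}. This is a contradiction.

The isometries on $Z_m$ and $Z_{m+1}$ differ on the overlap by a unitary automorphism $\kappa$ of $\Mm$ with $|\nabla\kappa|+|[\theta,\kappa]|\leq C\eta$. Consider its component in ${\rm Hom}(\Ll(u_i),\Ll(u_j))$. If $u_i\neq u_j$, either the Higgs fields or the unitary holonomies differ, and the component is $O(\eta)$. If $u_i=u_j$, it is within $O(\eta)$ of a constant. Taking the unitary part of this constant matrix, we see that $\kappa$ is within $C\eta$ in $C^1$ of a unitary automorphism of the harmonic bundle $\Mm$.

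Correct the isometry on $Z_{m+1}$ by this automorphism, which leaves it $\eta$-good, and interpolate on the overlap with a cutoff. Proceeding with increasing $m$, we get $C\eta$-good isometries on a fixed half-cylinder for all large $n\leq\infty$. Start with $(\eta/2)$-good isometries for $\Ee_\infty$, and use these for $\Ee_n$ whenever they are $\eta$-good. Then the transported structures converge on compact sets as $n\to\infty$. Rescale $z$ so that the half-cylinder is $0<|z|\leq1$; up to isometry, this does not change $\Mm$.

{\em Step 2: holomorphic sections.} Let $m_j$ be the holomorphic frame of $\Ll(u_j)^p$ of norm $|z|^{-\varpi_p(u_j)}$. The operator $\delbar_p$ of $\Mm^p$ has the right inverse
$$
Q\Bigl(\varphi\,m_j\frac{d\overline z}{\overline z}\Bigr)=\frac{m_j}{\pi}\int_{|w|<1}\frac{\varphi(w)\,dA(w)}{\overline w\,(z-w)}.
$$
It is bounded for the norm $\sup|z|^b|\cdot|$. Indeed $\mu=b-\varpi_p(u_j)$ lies in $(0,1)$, and $\int_\cc|w|^{-1-\mu}|z-w|^{-1}dA(w)=C_\mu|z|^{-\mu}$.

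The operator of $\Ee_n^\lambda$ is $\delbar_p+N_n(\lambda)$, where $N_n$ is affine in $\lambda$ and $|N_n|\leq C\eta$ for $|\lambda-p|<\eta$. For small $\eta$, the Neumann series defines
$$
v_{n,j}=(1+QN_n(\lambda))^{-1}m_j,\qquad |v_{n,j}-m_j|\leq C\eta|z|^{-b}.
$$
These sections are holomorphic in $(\lambda,z)$ and belong to $E_{n,b}$. They converge to $v_{\infty,j}$, by dominated convergence in each term of the series.

To see that they form a frame, fix $\lambda$ and $n$. The metric on $\det\Ee_n^\lambda$ is flat, so $\det E_{n,b}$ has over $\lambda$ a generator $\omega$ of norm exactly $|z|^{-c}$. Here $c$ is the sum of the parabolic weights, which is within $C\eta$ of $\sum\varpi_p(u_j)$ for large $n$. Write $v_{n,1}\wedge\cdots\wedge v_{n,r}=f\omega$ with $f$ holomorphic on the disc. Then $\log|f|=O(\eta)$ on $1/2\leq|z|<1$. For small $\eta$, Jensen's formula shows that $f$ has no zeros. This proves continuity.

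{\em Step 3: closedness.} Suppose $\Pp(\Ee_n)\to s$. The characteristic polynomials of the Higgs fields converge, in the finite dimensional space $\bigoplus_j H^0(X,\Omega^1_X(\log D)^{\otimes j})$. By (H4), a subsequence of $\Ee_n$ converges to a tame $\Ee$. Continuity and uniqueness of limits give $s=\Pp(\Ee)$. So $\Pp$ is a closed map, and it is injective by Lemma \ref{purity}.
\end{proof}

\subsection{Openness}
We compare a section with its residual model. This is the idea of the nilpotent orbit theorems for twistor structures \cite[Chapter 12]{Mochizuki} \cite{HertlingSevenheck}. Here the sections are not known to be harmonic, and elements of their spectra may collide.

\begin{proposition}\label{openness}
If $s_n\to s$ in $\Gamma_2(U)$, and $s$ is regular and preferred, then $s_n$ is preferred for large $n$.
\end{proposition}
\begin{proof}
By Lemma \ref{purity} and compactness of $X$, it suffices to show that $E_n(y_n)$ is pure for large $n$ whenever the points $y_n\in U$ converge in $X$. If the limit is $y\in U$, then $E_n(y_n)\to E(y)$, and purity is open. So suppose $y_n$ tends to a puncture, and write $z(y_n)=z_n=e^{\zeta_n}$. Let $u$ run over the distinct elements of the spectrum of $s$ there. The spectrum of $s_n$ breaks into clusters, one converging to each $u$.

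{\em Step 1: frames near a point $p$.} Fix $p\in\cc$ and an admissible $b$, and lift the $u$ so that $b-1<\varpi_p(u)<b$. The inclusions $E_{n,c}\subset E_{n,b}$ of Lemma \ref{lattice} converge and have constant rank at $z=0$. They give convergent flags preserved by the residues. Distinct $u$ with the same $\varpi_p(u)$ have different $\psi_u(p)$, so spectral projectors separate the clusters within each graded piece. On a small disc $B_p$ we thus get convergent frames $v_n$ of $E_{n,b}$, divided into blocks indexed by the $u$, in which the residue has the following shape:
\begin{equation}\label{shape}
\mbox{the block }(u,u')\mbox{ vanishes unless }u=u'\mbox{ or }\varpi_p(u)<\varpi_p(u').
\end{equation}
By regularity of $s$ and (H2), each diagonal block of the limiting residue is a single Jordan block at $p$. Shrink $B_p$ so that this holds throughout it. Shrink it further so that, for some $\delta>0$ and all $\lambda\in B_p$, the difference $\varpi_\lambda(u')-\varpi_\lambda(u)$ is always at least $\delta-1$, and is at least $\delta$ when $\varpi_p(u)<\varpi_p(u')$.

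Call $\lambda\in\cc^*$ resonant if two of the $\xi_u(\lambda)$ coincide. The resonant points form a discrete $\sigma$-invariant set. Choose $B_0$ with no resonant point on its boundary. Finitely many resonant points lie outside $B_0\cup\sigma B_0$. Choose one point $p$ from each antipodal pair of these, with $B_p$ so small that all the discs $B_p$ and $\sigma B_p$, including those for $p=0$, are disjoint. Cover the rest of $\pp^1$ by a $\sigma$-invariant open set $\Omega$ whose closure avoids $0$, $\infty$ and the resonant points.

{\em Step 2: the residual twistors.} Over $\Omega$, the bundle of multivalued flat sections near the puncture splits into the generalized eigenbundles $W_{n,u}$ of the clusters. These have convergent frames, which together form a frame $e_n$. On $W_{n,u}$ write the monodromy as $\xi_u e^{-2\pi i\phi_n}$, where the eigenvalues of $\phi_n$ are small. Then $\phi_n$ converges, and the eigenvalues of $\lambda\phi_n$ are the $\psi_{u_{n,j}-u}$, for the $u_{n,j}$ in the cluster. The monodromy preserves $S$, and $\xi_u(\lambda)\overline{\xi_u(\sigma\lambda)}=1$. Hence the $W_{n,u}$ are mutually orthogonal and $\phi_n$ is self-adjoint.

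On $\Omega\cap B_p$ put $\Theta_n=\bigoplus_u(\psi_u/\lambda+\phi_n)$. The frame $z^{\Theta_n}e_n$ is single-valued and generates a lattice with residue $\lambda\Theta_n$. By Deligne's uniqueness theorem, this lattice is $E_{n,b}$. So
$$
z^{\Theta_n}e_n=v_nP_n(\lambda,z),
$$
where $P_n$ is holomorphic and invertible across $z=0$, and converges. The matrix $P_n(\lambda,0)$ intertwines the residues, so it has the shape \eqref{shape}. Let $P_n^0$ be its block diagonal part.

Extend $W_n=\bigoplus W_{n,u}$ over $B_p$ by a frame $\widetilde v_n$ with $e_n=\widetilde v_nP_n^0$, and over $\sigma B_p$ by the $S$-dual frame. In the frame $\widetilde v_n$, the matrix of $\lambda\phi_n$ on $W_{n,u}$ is the diagonal block of the residue, minus $\psi_u$. Thus $\lambda\phi_n$ extends over $B_p$, and by self-adjointness over all of $\cc$. Its limit on $W_u$ is a single nilpotent Jordan block everywhere: on $\Omega$ by (H2), on $B_p$ by construction, and on $\sigma B_p\cap\cc$ by duality.

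Apply Proposition \ref{nahm} to each $W_{n,u}$, with $\tau_n=\log|z_n|^2$. We obtain frames $g_n$ of $W_n$ in which $S^{\tau_n}$ is a diagonal matrix $J$ of signs, with $g_n^{\pm1}$ bounded by $|z_n|^{-o(1)}$ on $\Omega$ and on the $B_p$.

{\em Step 3: comparison.} For $u=(a,\alpha)$ put
$$
\Phi_u=\exp(\alpha\zeta_n/\lambda+\overline\alpha\overline\zeta_n\lambda),\qquad
\Delta_u=z_n^a|z_n|^{2\lambda\overline\alpha}.
$$
Powers of $z_n$ are taken using $\zeta_n$. We have
$$
\Phi_u=z_n^{\psi_u/\lambda}\Delta_u,\qquad
\Phi_u(\lambda)\overline{\Phi_u(\sigma\lambda)}=1,\qquad
|\Delta_u|=|z_n|^{\varpi_\lambda(u)}.
$$
Over $\Omega$, define $\iota:W_n\to E_n(y_n)$ by applying $\bigoplus\Phi_ue^{\zeta_n\phi_n}$ to a flat section and evaluating at $\zeta_n$. It carries $S^{\tau_n}$ to $S$. Over $B_p$, define $\iota_p$ by $\iota_p(\widetilde v_n)=v_n(\lambda,z_n)\Delta$, where $\Delta=\bigoplus\Delta_u$. On the overlap, the matrix of $\iota_p^{-1}\iota$ in the frame $e_n$ is
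$$
(P_n^0)^{-1}\Delta^{-1}P_n(\lambda,z_n)\Delta=1+O(|z_n|^\delta).
$$
Indeed, conjugation multiplies the size of the block $(u,u')$ by $|z_n|^{\varpi_\lambda(u')-\varpi_\lambda(u)}$, and the blocks forbidden by \eqref{shape} are $O(|z_n|)$.

The transition matrix between the frames $\iota g_n$ on $\Omega$ and $\iota_pg_n$ on $B_p$ is therefore $1+O(|z_n|^{\delta-o(1)})$. On $\sigma B_p$, take the frame whose pairing with $\iota_pg_n$ is $J$. Since the pairing of $\iota g_n$ with itself is $J$, the transition matrix there also tends to $1$. Thus the extension of $E_n(y_n)$ to $\pp^1$ is given on a fixed covering by a cocycle tending to $1$. It is trivial for large $n$.
\end{proof}

\subsection{An energy bound}
To move between harmonic bundles we shall vary their filtered local systems. We then need to control the Higgs field, although the total energy is in general infinite.

\begin{lemma}\label{proper}
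Let $|\lambda|=1$. Suppose that the $\Ee_n\in\Mh(U)$ have bounded spectra, and that their monodromies at $\lambda$ are conjugate to a convergent sequence. Then $\Ee_n$ has a convergent subsequence in $\Mh(U)$.
\end{lemma}
\begin{proof}
Give $U$ a conformal metric which is cylindrical on the ends $t\geq0$. Let $U_T$ be the compact surface obtained by cutting the ends at $t=T$. Let $R=R_n$ be the supremum of the norms of the eigenvalues of $\theta_n$. By (H4), it suffices to exclude $R\to\infty$. We drop the index $n$; the constants below do not depend on it.

The $j$-th coefficient $c_j$ of the characteristic polynomial is $O(R^j)$, and it is $O(1)$ at the punctures. By Schwarz's lemma, $|c_j|\leq C(1+R^j|z|)$ on the ends. Thus (H4) gives
$$
|\theta|\leq CR\ \mbox{ on }U,\qquad |\theta|\leq C(1+Re^{-t/r})\ \mbox{ on the ends}.
$$
On the other hand $|c_j|^{2/j}\leq C|\theta|^2$, and the $c_j$ lie in fixed finite dimensional spaces. By homogeneity,
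\begin{equation}\label{lower}
\int_{U_0}|\theta|^2\geq R^2/C.
\end{equation}
The metric is a $\rho_\lambda$-equivariant harmonic map $f$ to $GL_r(\cc)/U(r)$, and $|df|$ is a constant multiple of $|\theta|$. The target has nonpositive curvature, so $f$ minimizes the energy on $U_T$ for its boundary values. Take $T=r\log R$, so that $|df|\leq C$ on $\partial U_T$. We construct a competitor of energy $o(R^2)$.

First we find a metric $o$ at $x$, within distance $CR$ of $f(x)$, for which a fixed set of generators of $\pi_1$ and their inverses have bounded norms. We use a diagonal rescaling, in the spirit of \cite{Bochi}. By hypothesis, these matrices are bounded for some metric $h_0$. For the metric $f(x)$, they are bounded by $e^L$ with $L=CR$. Choose an $h_0$-orthonormal basis which is orthogonal for $f(x)$, with lengths $e^{b_1}\leq\cdots\leq e^{b_r}$. The entries of our matrices satisfy $|A_{ij}|\leq C$ and $|A_{ij}|e^{b_i-b_j}\leq e^L$. Define $o$ by the lengths $e^{b'_i}$, where
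$$
b'_1=b_1,\qquad b'_{i+1}-b'_i=\max(0,\,b_{i+1}-b_i-L).
$$
Then $|b'_i-b_i|\leq rL$ and $b'_i-b'_j\leq\max(0,b_i-b_j-L)$, so $o$ has the required properties.

Retract $U_0$ onto a wedge of circles, and map the lifted edges to geodesics between the translates of $o$. This gives an equivariant map $f_0$ over $U_0$ with $|df_0|\leq C$ and $d(f_0,f)\leq CR$. On each end, with angular coordinate $\vartheta$, extend it by the geodesics from $f_0(0,\vartheta)$ to $f(T,\vartheta)$. They have length at most $C(R+T)$, so $|\partial_tf_0|\leq CR/T$. Convexity of the distance gives $|\partial_\vartheta f_0|\leq C$. The energy of $f_0$ is therefore at most $C(1+T+R^2/T)=o(R^2)$, contradicting \eqref{lower}.
\end{proof}

\subsection{Proof of Theorem \ref{curves}}\label{sub-proofcurves}
Let $H\subset\Mh(U)$ be the set of bundles whose section is regular. By Propositions \ref{continuity} and \ref{openness}, $\Pp(H)$ is open and closed in $\Greg(U)$. It remains to show that $H$ is connected and dense in $\Mh(U)$.

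For $U=\Gm$ this follows from Lemma \ref{cylinder}, since the tuples with distinct entries are connected and dense in $(\Kk/\zz)^r$. In the other cases, $\pi_1(U)$ is free of rank $N\geq2$. Let $Y\subset GL_r(\cc)^N$ be the Zariski open set of irreducible representations with distinct eigenvalues at each puncture. Each of these conditions can be met separately. To get distinct eigenvalues, use a sum of characters if there are at least two punctures. If there is only one, use the fact that a diagonal matrix of determinant one is a commutator. So $Y$ is connected and dense.

Let $\widetilde Y\to Y$ be the real vector bundle parametrizing choices of a weight for each local eigenvalue, with total sum zero. A point of $\widetilde Y$ is a stable filtered local system of degree zero. For $|\lambda|=1$ it defines, by (H3), a $U(r)$-orbit of framed harmonic bundles. Let $H_\lambda\subset H$ be the union of these orbits.

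The set $H_\lambda$ is connected. Indeed, let $y_n\to y$ in $\widetilde Y$, and choose $\Ee_n$ in the orbit of $y_n$. The spectra converge by \eqref{betti}, so a subsequence converges by Lemma \ref{proper}. The limit has the character and the spectrum belonging to $y$. The representation is irreducible and its local eigenvalues are distinct, so these data determine the filtered local system. Hence the limit lies in the orbit of $y$. As the orbits are connected, a partition of $H_\lambda$ into two relatively closed sets would give such a partition of the connected space $\widetilde Y$.

Now let $\Ee\in\Mh(U)$ be arbitrary, and let $\lambda$ be generic for it. Approximate its representation $\rho_\lambda$ by points of $Y$. Give the eigenvalue tending to $\xi_{u_j}(\lambda)$ the weight $w_\lambda(u_j)$. These weights add up to zero, so we obtain a sequence in $H_\lambda$ whose spectra tend to that of $\Ee$. By Lemma \ref{proper} a subsequence converges, and by Lemma \ref{generic}(2) its limit is $\Ee$ up to a change of frame. Thus $\Ee\in\overline{H_\lambda}$, and $H$ is dense.

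Any two points of $H$ have a common generic $\lambda$, so both lie in the closure of one connected set $H_\lambda\subset H$. Hence $H$ is connected. Finally, direct sums of rank one sections are preferred by Lemma \ref{purity}. With at least two punctures, a general sum of unitary characters is regular. This identifies the component and completes the proof. \qed

\section{The general case}\label{sec-general}

\subsection{Extension from a curve}
By the Lefschetz theorem, $\pi_1(V,x)\to\pi_1(U,x)$ is surjective for every test curve $V$. In rank one, the weight two property forces the parabolic first Chern class to vanish \cite[\S 6]{weight2}. Here it also forces the second characteristic number to vanish.

\begin{proposition}\label{lefschetz}
Let $\rho$ be a holomorphic family of representations of $\pi_1(U,x)$, parametrized by $\cc^*$. Suppose its restriction to one test curve $V$ is the monodromy of some $\Ee_V\in\Mh(V)$. Then $\rho$ is the monodromy of a unique $\Ee\in\Mh(U)$.
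\end{proposition}
\begin{proof}
Uniqueness is Lemma \ref{generic}(1). Choose $\lambda$ generic for $\Ee_V$. Every $D_i$ meets the closure of $V$, so the eigenvalues of the $\rho_\lambda(\gamma_i)$ are among the $\xi_u(\lambda)$, for $u$ in the spectrum of $\Ee_V$. At the punctures of $V$ which lie in $U$, the spectrum is zero. By genericity, $\xi_u(\lambda)\mapsto w_\lambda(u)$ extends to a homomorphism $w$ from the group generated by the eigenvalues to $\rr$.

Filter $\rho_\lambda$ by giving the generalized eigenspace of $\xi$ the weight $w(\xi)$. By Lemma \ref{generic}(2), this is a direct sum of irreducible filtered local systems of degree zero. Let $L$ be one of them. If $\dim X\geq2$, we must show that its second characteristic number vanishes. This number is computed on a general surface section, so assume for the moment that $X$ is a surface.

Let $m_i(\xi)$ be the multiplicity of the eigenvalue $\xi$ of $L$ along $D_i$. For $P\in D_i\cap D_j$, let $m_P(\xi,\xi')$ be the joint multiplicity of $\xi$ along $D_i$ and $\xi'$ along $D_j$. By the formula in \cite[\S 1.1.2]{KH2}, twice the characteristic number is
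\begin{equation}\label{ch2}
\sum_{i,\xi}w(\xi)\Bigl(m_i(\xi)\,w(\xi)\,D_i^2+\sum_{j\neq i}\ \sum_{P\in D_i\cap D_j}\ \sum_{\xi'}m_P(\xi,\xi')\,w(\xi')\Bigr).
\end{equation}
Let $N_i$ be a tubular neighborhood of $D_i$. The loop $\gamma_i$ is central in $\pi_1(N_i-D)$, so its generalized $\xi$-eigenspace is a local system on $N_i-D$. A general smooth displacement of $D_i$, with small discs removed around its intersections with $D$, gives the relation
$$
(D_i^2)\,\gamma_i+\sum_P\gamma_P=0\quad\mbox{in }H_1(N_i-D,\zz).
$$
Here $\gamma_P$ is the loop around the other branch at $P$. Evaluate the determinant of the eigenspace on this relation, and apply $w$. We find that each bracket in \eqref{ch2} vanishes.

Return to the given $X$. By (H3), the filtered local system $\rho_\lambda$ has a tame harmonic metric $h$ on $U$. By \eqref{betti}, its restriction to $V$ has the spectrum of $\Ee_V$, and hence the same filtrations. So the metric of $\Ee_V$ is $h(\kappa\,\cdot,\cdot)$, with $\kappa$ flat and positive on $V$. The flat automorphism $\kappa^{1/2}$ extends to $U$, by surjectivity on fundamental groups. Pulling back $h$ by it gives a harmonic bundle $\Ee$ with $\Ee|_V=\Ee_V$. Its monodromy family agrees with $\rho$ on $\pi_1(V,x)$, hence on $\pi_1(U,x)$.
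\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{sub-proofgeneral}
Injectivity is Lemma \ref{purity}, and the description of the parabolic structure is Lemma \ref{lattice}. By Theorem \ref{curves}, the condition $s|_V\in\overline{\Gamma^o(V)}$ means that $s|_V$ is preferred. This holds for all $V$ if $s$ is preferred.

Conversely, suppose it holds for at least one $V$. By Proposition \ref{lefschetz}, there is a unique $\Ee\in\Mh(U)$ with the same monodromy family as $s$. Parallel transport from $x$ gives an isomorphism $g$ between $s$ and $\Pp(\Ee)$ over $\cc^*\times U$. Let $Z\subset U$ be the set of points $y$ at which $g(\cdot,y)$ and its inverse extend over $\lambda=0$. In local frames, $Z$ is the common zero set of their negative Laurent coefficients in $\lambda$, so it is a closed analytic subset.

Let $V'$ be any test curve on which $s$ is preferred. By Lemma \ref{generic}(1) we have $s|_{V'}\cong\Pp(\Ee|_{V'})$, and this flat framed isomorphism must be $g$. Hence $V'\subset Z$. If $Z=U$, then $s=\Pp(\Ee)$. Otherwise $Z$ is the required proper subset. By Bertini's theorem the test curves sweep out a dense subset of $U$, so a general one is not contained in $Z$. \qed

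\subsection{A question}
The preferred sections form a neighborhood in $\Gamma_2(U)$ of each regular preferred section. Proposition \ref{examples} shows that regularity cannot simply be omitted, but we have not shown that openness fails at every non-regular point.

\begin{question}
In the situation of Theorem \ref{curves}, is the interior of $\Pp(\Mh(U))$ in $\Gamma_2(U)$ exactly $\Gamma^o(U)$?
\end{question}

\end{document}
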